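# Conjugacy of left orders: universality for cyclic splittings and 3-manifold groups, and solvability in the smooth case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E_{\rm lo}(G)$ be the conjugacy relation on the space of left orders of a countable left-orderable group $G$. We prove that it is a universal countable Borel equivalence relation if $G$ is non-solvable and either splits over a cyclic subgroup or is the fundamental group of a compact orientable 3-manifold with positive first Betti number. This includes every nontrivial knot group. We also determine exactly which orientable 3-manifold groups give a smooth relation, proving a conjecture of Calderoni and Clay. Finally, for arbitrary $G$, we prove that smoothness of $E_{\rm lo}(G)$ forces $G$ to be solvable.

## 1. Introduction

All groups whose orders we consider are countable. The positive cones of left orders on $G$ form a compact space $\mathrm{LO}(G)\subseteq 2^G$. The group acts on it by conjugation, with orbit relation $E_{\rm lo}(G)$.

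### Previous results

Calderoni and Clay [CC1] proved that $E_{\rm lo}(G)$ is universal for nonabelian free groups, and is not smooth when $G$ is not locally indicable. They showed that universality passes to $G$ from a relatively convex subgroup $C$, provided that $gCg^{-1}\subseteq C$ implies $g\in C$.

In [CC2] they proved that $E_{\rm lo}(G)$ is:

- universal for nontrivial free products;
- not smooth for groups that have no nontrivial finite quotient and are not bi-orderable;
- not smooth for nontrivial knot groups.

They conjectured that a knot manifold with smooth relation is a generalized solid torus, and asked for the complexity of the hyperbolic manifold $v2503$.

Later they proved non-smoothness for $BS(1,n)$ with $n\geq2$, for Thompson's group $F$, and for groups with infinitely many orders, one of which is isolated [CC3]. The relation for $BS(1,n)$ is hyperfinite [CC3, HLR]. Molina Taucán [Mo] proved smoothness for finitely generated torsion-free nilpotent groups with central cyclic commutator subgroup, and gave non-smooth nilpotent examples.

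### New results

Say that a left-orderable group has **property (F)** if it has a relatively convex nonabelian free subgroup. Our first theorem removes the condition on conjugates from the criterion of [CC1] for free subgroups.

**Theorem A.** *If $G$ has property (F), then $E_{\rm lo}(G)$ is universal.*

A group *splits* over $Z$ if it is an HNN extension over $Z$, or an amalgam $A*_ZB$ with $A\ne Z\ne B$. The free product theorem of [CC2] is the case $Z=1$ of the next result.

**Theorem B.** *Suppose that a left-orderable group $G$ splits over a trivial or infinite cyclic subgroup. Then either $G$ is isomorphic to $\mathbb Z$ or to $BS(1,n)$ for some $n\ne0$, or $G$ has property (F) and $E_{\rm lo}(G)$ is universal.*

**Theorem C.** *Let $M$ be a compact connected orientable 3-manifold whose fundamental group $G$ is nontrivial and left-orderable.*

1. *$E_{\rm lo}(G)$ is smooth if and only if $G$ is $\mathbb Z$, $\mathbb Z^2$, the Klein bottle group, or $\mathbb Z^2\rtimes_\Phi\mathbb Z$ with $\Phi\in SL_2(\mathbb Z)$ and $\operatorname{tr}\Phi\le2$.*
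2. *If $G=\mathbb Z^2\rtimes_\Phi\mathbb Z$ with $\Phi\in SL_2(\mathbb Z)$ and $\operatorname{tr}\Phi>2$, then $E_{\rm lo}(G)$ is hyperfinite and not smooth.*
3. *In every other case with $b_1(M)>0$, the relation $E_{\rm lo}(G)$ is universal.*

Thus every nontrivial knot group gives a universal relation. So does every knot manifold other than the twisted $I$-bundle over the Klein bottle, which is a generalized solid torus. This proves [CC2, Conjecture 5.6] in a stronger form, independently of the L-space conjecture. It also answers [CC2, Question 5.7]: the relation for $v2503$ is universal. For irreducible rational homology spheres we claim nothing beyond the known non-smoothness.

**Theorem D.** *If $G$ is left-orderable and $E_{\rm lo}(G)$ is smooth, then $G$ is solvable. If $G$ is also bi-orderable, its derived length is at most $4$.*

Theorem D assumes no finite generation. We also prove universality for all finitely presented locally indicable groups with positive first $L^2$-Betti number (Theorem 5.3).

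## 2. Preliminaries

A subgroup is *relatively convex* if it is convex in some left order. We use the following standard facts; see [ADS, DNR].

**(R1)** A subgroup $C$ of a left-orderable group $G$ is relatively convex exactly when it is a point stabilizer for an order-preserving action on a linearly ordered set. In that case, order $G/C$ invariantly and put $P_{G/C}=\{g:gC>C\}$. The map $P\mapsto P\cup P_{G/C}$ is a continuous $C$-equivariant injection $\mathrm{LO}(C)\to\mathrm{LO}(G)$. The subgroup $C$ is convex in each resulting order.

**(R2)** Relative convexity is transitive and is preserved by intersections. A relatively convex subgroup $C$ is isolated: $g^n\in C$ with $n\neq0$ implies $g\in C$. Normal subgroups with left-orderable quotient are relatively convex, as are free factors of free groups. In particular, (F) passes from a relatively convex subgroup to the whole group.

**(R3)** The convex subgroups of an order form a chain. A *jump* is a pair $B<C$ of consecutive members, and each $g\ne1$ lies in $C\setminus B$ for a unique jump. An order is Conradian exactly when, for every jump, $B\lhd C$ and $C/B$ is an ordered subgroup of $\mathbb R$. Bi-orders are Conradian. A group has a Conradian order exactly when it is locally indicable. Order-preserving automorphisms of subgroups of $\mathbb R$ are multiplications by positive reals.

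**(R4)** For an order-preserving action on a linearly ordered set, the convex hulls of two orbits are equal or disjoint.

We also use an observation about trees.

**(T)** Suppose that a group acts on a tree without inversions, and an edge $e$ lies on the axis of a hyperbolic element. Collapsing all edges outside the orbit of $e$ shows that the group splits over the stabilizer of $e$.

**Lemma 2.1.** *Let $A\ne1$ be a finitely generated subgroup of a locally indicable group. Let $R$ be its* hull*, the smallest relatively convex subgroup containing it. Every homomorphism $R\to\mathbb Q$ vanishing on $A$ is zero, and there is a homomorphism $\psi:R\to\mathbb Q$ with $\psi(A)=\mathbb Z$.*

*Proof.* The first assertion follows from minimality and (R2). Give $R$ a Conradian order, and take the highest jump $B<C$ containing one of finitely many generators of $A$. Minimality gives $C=R$. Hence some homomorphism $R\to\mathbb R$ is nonzero on $A$. Compose it with a suitable $\mathbb Q$-linear map $\mathbb R\to\mathbb Q$. ∎

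Suppose a countable group acts by homeomorphisms on a Polish space. A point is *condensed* if it is not isolated in its orbit. The orbit relation is smooth exactly when there is no condensed point (Osin; see [CC3, Proposition 2.2]).

**Lemma 2.2.** *Let $X\to Y$ be a continuous equivariant surjection of compact metrizable $\Gamma$-spaces, with $\Gamma$ countable. If $X$ has no condensed point, neither does $Y$.*

*Proof.* Suppose $y$ is condensed, so that $Y'=\overline{\Gamma y}$ is perfect. By compactness and Zorn's lemma, there is a minimal closed invariant set $X'$ with image $Y'$. Choose $x\in X'$ above $y$. Minimality gives $X'=\overline{\Gamma x}$.

Since $x$ is not condensed, $\Gamma x$ is open in $X'$. The image of $X'\setminus\Gamma x$ is therefore closed. It contains $Y'\setminus\Gamma y$, which is dense in $Y'$ by Baire's theorem. This contradicts minimality. ∎

## 3. Proof of Theorem A

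As in [CC1], we encode a shift by signs in a wreath product. We make the encoding rigid enough to be recovered after any automorphism of the ambient group.

Recall three classical facts about a nontrivial finitely generated subgroup of a free group. It is not conjugate to a proper subgroup of itself. It has finite index in its normalizer. If it contains a nontrivial normal subgroup of the free group, it has finite index.

### Two orders on $\Gamma=F(a,b)$

First, order the lower central factors of $\Gamma$ and combine them lexicographically into a bi-order $<$. On the abelianization, use the order of $\mathbb Z+\mathbb Z\tau\subset\mathbb R$ with $\tau$ transcendental. The only positive real $\lambda$ with $\lambda(\mathbb Z+\mathbb Z\tau)=\mathbb Z+\mathbb Z\tau$ is $1$. So an automorphism preserving $<$ acts trivially on the abelianization. By Nielsen's theorem on $\operatorname{Aut}(F_2)$, it is inner.

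Second, we construct a left order $\prec$ preserved by no nontrivial right translation. Put $\Gamma_0=\Gamma$, and let $\Gamma_{n+1}$ be a rank-two free factor of $[\Gamma_n,\Gamma_n]$. These subgroups are relatively convex and have trivial intersection. By (R1), the union of the sets $P_{\Gamma_n/\Gamma_{n+1}}$ defines an order $\prec$ in which they are all convex.

Suppose right translation by $\gamma$ preserves $\prec$. Then $\gamma\Gamma_n\gamma^{-1}$ is convex, hence comparable with $\Gamma_n$, hence equal to it. Thus a positive power of $\gamma$ lies in $\Gamma_n$, and so $\gamma\in\Gamma_n$. This holds for all $n$, so $\gamma=1$.

### The encoding

By passing to a free factor of the commutator subgroup of the given free subgroup, we obtain a relatively convex subgroup $F=F(a,b,c)$ of $G$. Let $N$ be the normal closure of $c$ in $F$, and let $N'=[N,N]$. Then $F/N=\Gamma$ and $N/N'\cong\mathbb Z\Gamma$, with basis $e_\gamma=\gamma c\gamma^{-1}N'$.

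For $S\subseteq\Gamma$, let $\varepsilon_S$ equal $-1$ on $S$ and $1$ elsewhere. Define $P_S\in\mathrm{LO}(F)$ lexicographically as follows.

- On $F/N$, use $<$.
- In $N/N'$, a nonzero element $\sum n_\gamma e_\gamma$ is positive if $\varepsilon_S(\gamma)n_\gamma>0$ for the $\prec$-largest $\gamma$ in its support.
- On $N'$, restrict a fixed bi-order of $F$ built from its lower central series.

Then $\gamma P_S\gamma^{-1}=P_{\gamma S}$ for $\gamma\in\Gamma\le F$.

The convex subgroups containing $N$, or contained in $N'$, are normal in $F$, by the lower central constructions. Those strictly between $N'$ and $N$ correspond to nonempty proper initial segments of $(\Gamma,\prec)$, and are not normal. This has two consequences.

(i) $N$ is the union, and $N'$ is the intersection, of the non-normal convex subgroups.

(ii) Every nontrivial convex subgroup contains a nontrivial normal subgroup of $F$. If finitely generated, it therefore has finite index, and so equals $F$.

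Put $Q_S=P_S\cup P_{G/F}$ and $\Delta=\langle a^2,b^2\rangle$. The shift relation of $\Delta\cong F_2$ on $2^\Delta$ is universal [DJK]. We show that the continuous $\Delta$-equivariant map $S\mapsto Q_S$, for $S\subseteq\Delta$, reduces it to $E_{\rm lo}(G)$.

Suppose $\alpha(Q_S)=Q_T$, where $S,T\subseteq\Delta$ and $\alpha\in\operatorname{Aut}(G)$. Both $F$ and $\alpha(F)$ are $Q_T$-convex, so they are nested. Applying (ii) to $\alpha(F)$ or to $\alpha^{-1}(F)$ gives $\alpha(F)=F$. By (i), $\alpha$ preserves $N$ and $N'$.

The induced automorphism of $F/N$ preserves $<$, so it is conjugation by some $\gamma\in\Gamma$. Put $\beta(x)=\alpha(\gamma^{-1}x\gamma)$. Then $\beta(P_{\gamma S})=P_T$, and $\beta$ acts $\Gamma$-equivariantly on $N/N'$.

The jumps of $N/N'$ are infinite cyclic and indexed by $(\Gamma,\prec)$. The permutation induced by $\beta$ preserves $\prec$ and commutes with left translations. It is therefore a right translation, and hence the identity. By equivariance, $\beta$ acts on all these jumps by the same sign. Thus $\varepsilon_T=\pm\varepsilon_{\gamma S}$.

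The minus sign would give $\Gamma=\Delta\cup\gamma\Delta$, which is false. Hence $T=\gamma S$. Either both sets are empty or $\gamma\in\Delta$, so they are shift equivalent. ∎

## 4. Proof of Theorem B

For a nontrivial free product, the kernel of $A*B\to A\times B$ is nonabelian free and relatively convex, as observed in [CC2]. This handles splittings over the trivial group. From now on, $Z=\langle z\rangle$ is infinite cyclic.

In this section, an *$A$-chain* is a countable linearly ordered set with a free order-preserving action of $A$. The following extension argument is in the spirit of the work of Bludov and Glass on ordering amalgams [BG].

**Lemma 4.1.** *Let $A$ and $B$ be left-orderable groups containing $Z$. Let $\Omega_A$ be an $A$-chain and $\Omega_B$ a $B$-chain. Any $Z$-equivariant order isomorphism $f$ between $Z$-invariant subsets of these chains extends to a $Z$-equivariant order isomorphism from an $A$-chain containing $\Omega_A$ onto a $B$-chain containing $\Omega_B$.*

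*Proof.* By back-and-forth and symmetry, it suffices to add one point $q\in\Omega_B$ to the range of $f$. Consider the initial segment
$$I=\{u\in\Omega_A:\ u\le w\text{ for some }w\in\operatorname{dom}f\text{ with }f(w)<q\}.$$
Choose a left order on $A$ in which $z>1$ if and only if $zq>q$.

Adjoin a free orbit $\{p_a:a\in A\}$ to $\Omega_A$. Place $p_a$ above $aI$ and below its complement. Declare $p_a<p_{a'}$ if $aI\subsetneq a'I$, or if $aI=a'I$ and $a<a'$. The result is an $A$-chain.

For $w\in\operatorname{dom}f$, we have $w<z^np_1$ exactly when $f(w)<z^nq$. If $zq>q$, then $zI\supseteq I$ and $z>1$, so $zp_1>p_1$. The opposite case is symmetric. Thus $z^np_1\mapsto z^nq$ extends $f$. ∎

### Amalgams

Let $G=A*_ZB$. If $Z$ has finite index in a factor, that factor is torsion-free and virtually cyclic, hence cyclic. If both indices are $2$, then $G\cong BS(1,-1)$. Assume they are not both $2$.

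Given $f$ as in Lemma 4.1, identify the two enlarged chains. We obtain an ordered $G$-set $\Omega$ on which $A$ and $B$ act freely. Consider the bipartite graph with vertex set $(A\backslash\Omega)\sqcup(B\backslash\Omega)$ and edge set $Z\backslash\Omega$.

Each stabilizer $G_\omega$ acts freely on the Bass–Serre tree, and the quotient is the corresponding component of this graph. If the graph has a finite subgraph with more edges than vertices, some $G_\omega$ is therefore nonabelian free. It is relatively convex by (R1). We choose $f$ to produce such a subgraph.

The *sign* of a $Z$-orbit records whether $z$ moves its points up or down. Reversing the order reverses all signs. Call two orbits *interlaced* if their convex hulls coincide. A union of $m$ mutually interlaced orbits has a single sign $\epsilon$, and is isomorphic to $\mathbb Z$ with $z$ translating by $\epsilon m$.

By (R4), a finite union of orbits is thus determined, as a $Z$-chain, by its *pattern*
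$$(m_1,\epsilon_1),\dots,(m_r,\epsilon_r),$$
which lists the sizes and signs of its interlacing classes in increasing order. Fix left orders on $A$ and $B$, and regard each as a chain over itself.

*Case 1: neither factor has two distinct interlaced orbits.* Both indices are then infinite. Each factor has three orbits of the same sign, which we make positive by reversing its order if necessary. Match these triples. The resulting subgraph has two vertices and three edges.

*Case 2: some factor has two distinct interlaced orbits.* A factor in which $Z$ has index $2$ has such a pair. We may therefore name the factors so that $B$ has such a pair and $[A:Z]\ge3$.

Choose three orbits in $A$, with pattern $(m_i,\epsilon_i)_i$. Let $\Omega_A=A\times\{1,2\}$, ordered lexicographically with the first coordinate dominant. The six corresponding orbits have pattern $(2m_i,\epsilon_i)_i$.

Let $B_i$ be $B$ with its given or reversed order, chosen so that its interlaced pair has sign $\epsilon_i$. Let $\Omega_B$ be the ordered sum over $i$ of the lexicographic products $B_i\times\{1,\dots,m_i\}$. The copies of the pair again have pattern $(2m_i,\epsilon_i)_i$. Match them with the six orbits in $\Omega_A$. The resulting subgraph has $2+3$ vertices and six edges.

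In both cases $G$ has (F).

### HNN extensions

If an associated subgroup equals the base group, then $G\cong BS(1,n)$. Otherwise, the kernel of the stable-letter map $G\to\mathbb Z$ is an amalgam along a line, with every edge group proper in both adjacent vertex groups. It has the form $K_-*_ZK_+$ with both indices infinite. It therefore has (F), and it is relatively convex in $G$. ∎

## 5. Relatively convex subgroups from cocycles

We use cocycles in the manner of Peterson and Thom [PT], and a form of the $L^2$-independence of Antolín and Jaikin-Zapirain [AJ].

Let $G$ be locally indicable. Let $D=D_G$ be the division closure of $\mathbb QG$ in the algebra of operators affiliated with its von Neumann algebra. For $L\le G$ we have $D_L\subseteq D$. We need three known results.

**(D1)** $D$ is a Hughes-free division ring [JL]. Consequently $\dim_D H_i(L;D)=b_i^{(2)}(L)$ for $L\le G$. The analogous equality holds for CW pairs whose ambient fundamental group is a subgroup of $G$ [Lü, Chapters 8 and 10].

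**(D2)** For $L\le K\le G$, multiplication $D_L\otimes_{\mathbb ZL}\mathbb ZK\to D$ is injective [Li, Gr].

**(D3)** Fix a Conradian order on $G$. The left action of $\mathbb QG$ on the space $\mathbb Q((G))$ of series with well-ordered support extends to an action of $D$ [Gr].

By (D3), the map $d\mapsto d\cdot1$ embeds $D$ in $\mathbb Q((G))$ as a left $G$-module. Order series by the sign of the coefficient at the least element of the support. This gives an order on the additive group of $D$ that is preserved by left multiplication by $G$.

For $C\le G$, let $I_C$ be the augmentation ideal of $\mathbb ZC$, and put
$$V_C=D\otimes_{\mathbb ZC}I_C,\qquad \delta(g)=1\otimes(g-1).$$
Then $\delta(gh)=\delta(g)+g\delta(h)$. The map $V_C\to D$ sending $\delta(g)$ to $g-1$ has kernel $H_1(C;D)$. In particular, $\delta(g)=0$ only for $g=1$. All spans below are left $D$-spans.

**Lemma 5.1.** *For every subspace $W\le V_C$, the set $C_W=\delta^{-1}(W)$ is a relatively convex subgroup of $C$.*

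*Proof.* Write $V_C/W$ as a direct sum of copies of $D$, and order it lexicographically. The affine action $g*v=gv+\delta(g)$ preserves this order. The stabilizer of $0$ is $C_W$, so (R1) applies. ∎

**Lemma 5.2.** *Let $C\le K=K_-*_EK_+\le G$. Put $C_\pm=C\cap K_\pm$ and $E_0=C\cap E$, and assume $C_-\ne E_0\ne C_+$. Then $C$ has (F) under either of the following conditions.*

*(a) In $V_C$, the span of $\delta(E_0)$ is finite-dimensional and the span of $\delta(C_-)$ is infinite-dimensional.*

*(b) $E_0$ is free of infinite rank, and $H_1(E_0;D)\to H_1(C;D)$ is injective.*

*Proof.* Fix $a\in C_-\setminus E$ and $b\in C_+\setminus E$. In each case we find $f,g\in C$ such that $W=D\delta(f)+D\delta(g)$ satisfies $C_W\cap E=1$.

(a) Let $U$ be the span of $\delta(E_0)$. Choose $a_1,a_2\in C_-$ with $\delta(a_1),\delta(a_2)$ independent modulo $U+D\delta(b)$. In particular $a_1,a_2\notin E$. Put $f=a_1$ and $g=ba_2b^{-1}$. Since
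$$\delta(g)=(1-g)\delta(b)+b\delta(a_2),$$
we have $W\cap U=0$. Hence $C_W\cap E=1$.

(b) The kernel of $V_{E_0}\to V_C$ lies in $H_1(E_0;D)$, so it is zero. The vectors $\delta(x)$, for $x$ in a free basis of $E_0$, are therefore independent. Extend them to a basis of $V_C$.

Choose four distinct free generators $x_1,x_2,y_1,y_2$ whose coordinates vanish in both $\delta(a)$ and $\delta(b)$. Put $f=x_1ax_2$ and $g=y_1by_2$. Thus
$$\delta(f)=\delta(x_1)+x_1\delta(a)+x_1a\,\delta(x_2),$$
and similarly for $g$.

Suppose $w\in E_0$ and $\delta(w)=\lambda\delta(f)+\mu\delta(g)$. The coordinates of $\delta(w)$ are its Fox derivatives, which lie in $\mathbb ZE_0$. The $x_1$- and $x_2$-coordinates give
$$\lambda\in\mathbb ZE_0,\qquad \lambda x_1a\in\mathbb ZE_0.$$
Since $a\notin E_0$, this forces $\lambda=0$. Similarly $\mu=0$, so $w=1$.

In both cases $f$ is a nontrivial elliptic element for the Bass–Serre tree of $K$. The product $fg$ is a cyclically reduced alternating word, so it is hyperbolic and its axis contains the edge stabilized by $E$. Hence $C_W$ is not cyclic, and by (T) it splits over the trivial group. It is therefore a nontrivial free product and has (F). Apply Lemma 5.1. ∎

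**Theorem 5.3.** *A finitely presented locally indicable group $G$ with $b_1^{(2)}(G)>0$ has (F). Hence $E_{\rm lo}(G)$ is universal.*

*Proof.* Let $K$ be the kernel of an epimorphism $G\to\mathbb Z$. If a normal subgroup with infinite amenable quotient has finite first $L^2$-Betti number, then that number vanishes for the whole group [Ga, Théorème 6.6]. Thus $V_K$ is infinite-dimensional.

By Bieri and Strebel [BS], the epimorphism is the stable-letter map of an HNN decomposition with finitely generated base $A$ and finitely generated edge group $E$. If this extension were ascending, $K$ would be an increasing union of conjugates of $A$. Then $\dim V_K$ would be at most the number of generators of $A$.

So $K=K_-*_EK_+$ with $E$ proper in both factors. One of $\delta(K_\pm)$ has infinite-dimensional span. Lemma 5.2(a) applies with $C=K$, and $K$ is relatively convex in $G$. ∎

**Proposition 5.4.** *Let $K=K_-*_EK_+\le G$, with $E$ proper in both factors. Suppose $E$ is the fundamental group of a compact orientable surface of negative Euler characteristic. Suppose also that, for every $L\le K$, the natural map*
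$$\bigoplus_{LgE\in L\backslash K/E}H_1(L\cap gEg^{-1};D)\longrightarrow H_1(L;D)\tag{$*$}$$
*is injective. Then $K$ has (F).*

*Proof.* First, $E\cap gEg^{-1}$ is cyclic whenever $g\notin E$. Otherwise it contains a subgroup $L\cong F_2$. Two distinct summands in $(*)$ then map onto $H_1(L;D)\ne0$, contradicting injectivity.

Choose $a\in K_-\setminus E$ and $b\in K_+\setminus E$. Apply Lemma 2.1 to $\langle E,a,b\rangle\le K$, obtaining its hull $R$ and a map $\psi:R\to\mathbb Q$. The subgroup $C=\ker\psi$ is relatively convex in $K$.

The group $E_0=C\cap E$ contains $[E,E]$, so it is not cyclic. By the first paragraph, neither $aE_0a^{-1}$ nor $bE_0b^{-1}$ is contained in $E$. Hence $C_\pm\ne E_0$, in the notation of Lemma 5.2.

If $\psi(E)\ne0$, then $E_0$ is the group of an infinite cyclic cover of the surface. It is free of infinite rank, and Lemma 5.2(b) applies by $(*)$.

If $\psi(E)=0$, we may assume by symmetry that $\psi(a)\ne0$. The double cosets $Ca^nE$ are distinct, and $a^nEa^{-n}\le C_-$ for every $n$. By $(*)$, the nonzero spaces $H_1(a^nEa^{-n};D)$ are independent in $V_C$. They lie in the span of $\delta(C_-)$. Since $E_0=E$ is finitely generated, Lemma 5.2(a) applies. ∎

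## 6. Proof of Theorem C

We use the following results about orientable 3-manifolds.

**(M1)** A compact irreducible manifold with $b_1>0$ has locally indicable fundamental group (Howie; see [BRW]).

**(M2)** Let $N$ be compact and irreducible, with empty or toral boundary. Let $S\subset N$ be an incompressible Thurston norm minimizing surface without disc or sphere components. Let $N'$ be $N$ cut along $S$, and let $S_\pm$ be the two copies of $S$. Then all $L^2$-Betti numbers of $(N',S_+)$ and $(N',S_-)$ vanish. This is due to Herrmann [Her, Theorem 1.3 and Remark 1.4].

**(M3)** Every finitely generated subgroup of a 3-manifold group is the group of a compact 3-manifold [Sc]. Such a group has $b_2^{(2)}=0$, by the Lott–Lück computation and geometrization [Lü, Theorem 4.1].

**(M4)** A strictly ascending HNN extension of a finitely generated group is not a 3-manifold group. This follows from [Sc] and the symmetry of the Bieri–Neumann–Strebel invariant of compact 3-manifold groups [BNS, Corollary F].

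**Lemma 6.1.** *Let $N$ be compact, connected and irreducible, with empty or incompressible toral boundary. Form an orientable manifold $Y$ by attaching disjoint aspherical 3-manifolds $Y_i$, possibly noncompact, each along one boundary torus $T_i$ of $N$. Assume that $T_i$ is incompressible in $Y_i$ and that $\pi_1Y$ is locally indicable.*

*Suppose $N$ contains a connected, non-separating, incompressible, norm minimizing oriented surface $S$ with $\chi(S)<0$, disjoint from the $T_i$. Then $\pi_1Y$ has (F).*

*Proof.* Let $X\to Y$ be the infinite cyclic cover dual to $S$, and fix a lift of $S$. The group $K=\pi_1X$ is relatively convex in $\pi_1Y$. It decomposes as $K_-*_EK_+$, with $E=\pi_1S$.

If either factor equals $E$, then $\pi_1Y$ is an ascending HNN extension of $E$. By (M4), $K=E$. Then $[E,E]$ is a relatively convex nonabelian free subgroup. Otherwise, it suffices to verify $(*)$, with $D=D_K$.

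*Step 1: $H_2(X,S;D)=0$.* The preimage $\widehat N$ of $N$ is a bi-infinite chain of copies of $N'$. By (M2), (D1), excision and direct limits,
$$H_*(\widehat N,S;D)=0.$$
Tori have zero $D$-homology. Thus $H_2(X,\widehat N;D)$ is a direct sum of terms $H_2(\pi_1Y_i;D)$, one for each lift of each $Y_i$. These vanish by (M3) and direct limits. The exact sequence of the triple proves the claim.

*Step 2: $H_3(X,S;\mathcal M)=0$ for every right $\mathbb ZK$-module $\mathcal M$.* Triangulate the pair. If a tetrahedron lies in the support of a relative 3-cycle, so does every tetrahedron adjacent to it across a face outside $S$. Both sides of $S$ are connected and noncompact. A finitely supported cycle is therefore zero.

*Step 3: passage to subgroups.* For $L\le K$, put $\mathcal M=D_L\otimes_{\mathbb ZL}\mathbb ZK$. This is a submodule of $D$ by (D2). In the exact sequence
$$H_3(X,S;D/\mathcal M)\to H_2(X,S;\mathcal M)\to H_2(X,S;D),$$
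the outer terms vanish. The middle term is $H_2(X_L,S_L;D_L)$, where $X_L$ is the cover corresponding to $L$ and $S_L$ is the full preimage of $S$.

It follows that $H_1(S_L;D_L)\to H_1(X_L;D_L)$ is injective. The components of $S_L$ are indexed by $L\backslash K/E$ and have groups $L\cap gEg^{-1}$. Extending scalars to $D$ gives $(*)$. ∎

### The universal case

Cap off spherical boundary components. A nontrivial free product has (F), and $\mathbb Z$ is on the exceptional list. By prime decomposition and the loop theorem, we may therefore assume that $M$ is irreducible with incompressible boundary. Suppose that $b_1(M)>0$ and that $G$ is not listed in parts 1 or 2. By (M1), $G$ is locally indicable.

If a boundary component has genus at least two, then $b_1^{(2)}(G)\ge-\chi(M)>0$, and Theorem 5.3 applies. So assume that the boundary is empty or toral.

Choose a maximal family of disjoint incompressible tori with connected complement. Its size $k$ satisfies $0\le k\le b_1(M)$. Let $N$ be the complement of open product neighbourhoods of these tori, and put $A=\pi_1N$. By maximality, $N$ has no non-separating incompressible torus.

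If $k\geq1$, then $N$ has at least two boundary tori. It is not $T^2\times I$, since $M$ is not a torus bundle. Hence its boundary torus groups have infinite index in $A$ [Hem, Theorem 10.5].

Let $R$ be the hull of $A$ in $G$, and take $\psi:R\to\mathbb Q$ from Lemma 2.1. We show that $R$ has (F).

Lift $N$ homeomorphically to the cover $M_R$ corresponding to $R$. Each of its $2k$ new boundary tori $T_i$ separates $M_R$. Otherwise, intersection with $T_i$ would define a nonzero map $R\to\mathbb Z$ vanishing on $A$. Thus
$$M_R=N\cup Y_1\cup\dots\cup Y_{2k},$$
where the $Y_i$ are disjoint and aspherical, and $Y_i\cap N=T_i$. Discard each $Y_i$ for which $\pi_1T_i\to\pi_1Y_i$ is onto. The remaining manifold $Y$ still has group $R$.

*Case 1: $\psi(\pi_1T_i)\ne0$ for some retained $Y_i$.* The torus $T_i$ splits $R$ as an amalgam. Its group is proper in one factor and has infinite index in the other. Hence $R$ contains a nonabelian free subgroup acting freely on the Bass–Serre tree.

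The commutator subgroup of that free group lies in $C=\ker\psi$. So $C$ is non-solvable and contains a hyperbolic element. Its edge stabilizers are conjugates of $\ker(\psi|_{\pi_1T_i})\cong\mathbb Z$. By (T) and Theorem B, $C$ has (F). Hence so does $R$.

*Case 2: $\psi(\pi_1T_i)=0$ for every retained $Y_i$.* Represent the nonzero class $\psi|_A\in H^1(N;\mathbb Z)$ by an incompressible norm minimizing surface without discs or spheres. As usual, we may take its boundary curves to be coherently oriented on each torus, by capping adjacent oppositely oriented curves with annuli. The surface then misses the tori of the retained $Y_i$.

Let $S$ be a homologically nontrivial component. It is non-separating, and it is norm minimizing in its own class by the triangle inequality. By the choice of $N$, it is not a torus. If $\chi(S)<0$, Lemma 6.1 applies.

Otherwise $S$ is an annulus. Then $R$ splits over $\mathbb Z$, and it contains $\mathbb Z^2$ because $N$ has boundary. The only exceptions in Theorem B that contain $\mathbb Z^2$ are $\mathbb Z^2$ and the Klein bottle group. If $R$ were one of these, the infinite-index observation above would force $k=0$. Then $G=A=R$, which we excluded. So $R$ has (F).

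Theorem A now proves part 3.

### The remaining cases

If $b_1(M)=0$, then $G$ is not locally indicable, so its relation is not smooth [CC1]. Virtually abelian groups have smooth relation [CC2, Proposition 4.1]. This covers $\mathbb Z$, $\mathbb Z^2$, the Klein bottle group, and $|\operatorname{tr}\Phi|<2$. The case $\operatorname{tr}\Phi=2$ follows from [Mo, Theorem 1], recalled in the introduction.

Suppose $\operatorname{tr}\Phi\le-2$, and let $\Lambda=\mathbb Z^2\lhd G$. In any left order, let $I$ be the convex hull of $\Lambda$. The hull of the orbit $\Lambda g$ is $gI$. By (R4), $I=\{g:gI=I\}$, so $I$ is a convex subgroup. Being isolated, it equals $\Lambda$ or $G$.

If $I=G$, some positive $v\in\Lambda$ has powers unbounded in both directions in $G$. Then $vg>g$ for all $g$. The same holds for its conjugates $\Phi v$ and $\Phi^2v$. This contradicts the relation
$$\Phi^2v-(\operatorname{tr}\Phi)\Phi v+v=0,$$
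whose coefficients are positive. So $\Lambda$ is always convex.

Consequently $\mathrm{LO}(G)=\mathrm{LO}(\mathbb Z^2)\times\{\pm\}$, with $G$ acting through $\langle\Phi\rangle$. The slope map $\mathrm{LO}(\mathbb Z^2)\to\mathbb{RP}^1$ is continuous, equivariant and finite-to-one. Every $\langle\Phi\rangle$-orbit in $\mathbb{RP}^1$ is discrete. Hence no order is condensed, and the relation is smooth.

Finally, suppose $\operatorname{tr}\Phi>2$. An eigenvector of the transpose of $\Phi$ gives an embedding $G\to\mathrm{Aff}_+(\mathbb R)$ with dense translation subgroup. For points $x$ with trivial stabilizer, put $P_x=\{g:gx>x\}$. This map is continuous and equivariant. It is injective because fixed points of dilations are dense. Since orbits in $\mathbb R$ are dense, each $P_x$ is condensed.

The relation is hyperfinite because all Borel actions of polycyclic groups have hyperfinite orbit relations [CJMST, §7]. This completes the proof of Theorem C. ∎

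## 7. Proof of Theorem D

Call a left-orderable group $G$ *smooth* if $E_{\rm lo}(G)$ is smooth. Relatively convex subgroups of smooth groups are smooth, by (R1); see also [CC3]. Left-orderable quotients $G/B$ are smooth too: apply Lemma 2.2 to the compact set of orders in which $B$ is convex.

We use three classical results.

- If all left orders of a left-orderable group are bi-invariant, the group is abelian [DGR].
- In a torsion-free nilpotent group, every left order on a subgroup extends to the whole group [BR, Theorem 7.6.4]. By compactness, this also holds for torsion-free locally nilpotent groups.
- A solvable Engel group is locally nilpotent [Gru]. Here *Engel* means that, for all $x,t$, some iterated commutator $[x,t,\dots,t]$ is trivial.

**Lemma 7.1.** *Let $P$ be a Conradian order on a smooth group. If $tPt^{-1}=P$, then $t$ normalizes every $P$-convex subgroup.*

*Proof.* Conjugation by $t$ permutes the jumps and preserves their order. If it moves a jump, that jump has an infinite orbit. Reversing the order on any set of jumps gives another left order. We thus obtain a continuous $\langle t\rangle$-equivariant embedding of the full shift $\{\pm1\}^{\mathbb Z}$ in the space of orders. This is impossible, since the shift has condensed points.

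So $t$ fixes every jump. Every nontrivial convex subgroup is a union of upper terms of jumps. ∎

**Lemma 7.2.** *A smooth locally nilpotent group has derived length at most $3$.*

*Proof.* By extension of orders and Lemma 2.2, all its subgroups are smooth, as are their torsion-free quotients. Let $\mathfrak g$ be the rational Malcev Lie algebra of a finitely generated subgroup. It suffices to prove $\mathfrak g'''=0$. Every subquotient $\mathfrak h$ of $\mathfrak g$ is the Lie algebra of a smooth nilpotent group $L$.

We first claim:
$$\text{if }x\in\mathfrak h\text{ and }[x,\mathfrak h]\text{ is central, then }\dim[x,\mathfrak h]\le1.\tag{1}$$
Otherwise $L$ has elements $u,g,h$ such that $z_1=[g,u]$ and $z_2=[h,u]$ are central and independent. The subgroup $A=\langle u,z_1,z_2\rangle\cong\mathbb Z^3$ is normalized by $g$ and $h$.

For $s\in\mathbb R\setminus\mathbb Q(\sqrt2)$, order $A$ by the embedding $(u,z_1,z_2)\mapsto(s,1,\sqrt2)$. These orders depend continuously and injectively on $s$. The group $\langle g,h\rangle$ translates $s$ by the dense subgroup $\mathbb Z+\mathbb Z\sqrt2$, so they are condensed. Since restriction $\mathrm{LO}(L)\to\mathrm{LO}(A)$ is onto, this contradicts Lemma 2.2.

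Next, writing $\gamma_i$ for the lower central series, we claim that every subquotient satisfies
$$\dim(\gamma_i\mathfrak h/\gamma_{i+1}\mathfrak h)\le1\qquad(i\ge2).\tag{2}$$
For $i=2$, work modulo $\gamma_3\mathfrak h$. Suppose $[x,y]$ and $[x',y']$ are independent. By (1), each of $[x,y']$ and $[x',y]$ lies in both of the lines they span, and so vanishes. Then $[x+x',\mathfrak h]$ contains both lines, contradicting (1). For the inductive step, apply (1) in $\mathfrak h/\gamma_{i+2}\mathfrak h$ to an element spanning $\gamma_i\mathfrak h$ modulo $\gamma_{i+1}\mathfrak h$.

Suppose $\mathfrak g''\ne0$, and choose $m$ maximal with $\mathfrak g''\subseteq\gamma_m\mathfrak g$. By (2), $\gamma_m\mathfrak g=\mathfrak g''+\gamma_{m+1}\mathfrak g$. Bracketing repeatedly with $\mathfrak g$ and using nilpotence gives $\mathfrak g''=\gamma_m\mathfrak g$.

For $\mathfrak h=\mathfrak g'$ we therefore have $\gamma_2\mathfrak h=\gamma_m\mathfrak g$ and $\gamma_3\mathfrak h\subseteq\gamma_{m+2}\mathfrak g$. By (2), $\dim(\gamma_m\mathfrak g/\gamma_{m+2}\mathfrak g)\le1$. This forces $\gamma_{m+1}\mathfrak g=\gamma_{m+2}\mathfrak g=0$. Thus $\mathfrak g''$ is central. ∎

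**Proposition 7.3.** *A smooth bi-orderable group $G$ has derived length at most $4$.*

*Proof.* Fix a bi-order. By Lemma 7.1, all convex subgroups are normal. By (R3), $G$ acts on each jump by positive scalars. Let $H$ be the common kernel of these actions. Then $G/H$ is torsion-free abelian, so $H$ is smooth.

The convex subgroups of $H$ are its intersections with those of $G$. They are normal, and $H$ acts trivially on all its jumps. We prove $H'''=1$.

*Step 1: every proper convex subgroup $B$ of $H$ lies in a strictly larger convex subgroup $C$ with $C/B$ abelian.* Passing to $H/B$, assume $B=1$. Suppose every nontrivial convex subgroup is nonabelian. By (R3), there is no smallest one. Any finite set of nonidentity elements is therefore avoided by a nontrivial convex subgroup.

By countability, there are convex subgroups
$$H=C_0>C_1>\cdots,\qquad \bigcap_n C_n=1,$$
with every $C_n/C_{n+1}$ nonabelian. Choose a left order on each factor that is not bi-invariant, and choose $g_n\in C_n$ that does not preserve it. Let $P$ be the resulting lexicographic order on $H$.

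The order $g_nPg_n^{-1}$ differs from $P$, but agrees with it outside $C_n$. So $P$ is condensed, a contradiction.

Iterating Step 1 gives a continuous well-ordered ascending series $(H_\alpha)$ of convex subgroups from $1$ to $H$, with abelian factors.

*Step 2: $H$ is Engel.* Fix $t\in H$ and $x\in A=H_{\alpha+1}/H_\alpha$. Regard $A$ as a $\mathbb Z[T^{\pm1}]$-module, with $T$ acting by conjugation by $t$. Put $A_0=\mathbb Z[T^{\pm1}]x$.

Every order on $A_0$ extends to $A$, and then to $H/H_\alpha$. By Lemma 2.2, $\langle t\rangle$ has no condensed point in $\mathrm{LO}(A_0)$. The elements $T^nx$ must therefore be linearly dependent. Otherwise, lexicographic orders with arbitrary signs would give a full shift.

Hence $q(T)(T-1)^kx=0$ for some $k\geq0$ and some integer polynomial $q$ with $q(1)\ne0$. Suppose $y=(T-1)^kx$ is nonzero. Since $t$ acts trivially on the jump of $y$, the image of $q(T)y$ in that jump is $q(1)y\ne0$. This is a contradiction.

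Thus repeated commutation with $t$ takes each element of $H_{\alpha+1}$ into $H_\alpha$. There is no infinite decreasing sequence of ordinals, so it eventually gives $1$.

*Step 3: $H_\alpha'''=1$ for every $\alpha$.* This identity passes to increasing unions. If it holds for $H_\alpha$, then $H_{\alpha+1}$ is solvable and Engel, hence locally nilpotent. It is smooth because it is convex. Lemma 7.2 completes the induction. ∎

*Proof of Theorem D.* It remains to treat an arbitrary smooth group $G$. A minimal nonempty closed invariant subset of $\mathrm{LO}(G)$ is discrete, hence finite. So some order $P$ is fixed by a finite-index normal subgroup $G_0$.

As observed in [CC1], this order is Conradian. Indeed, for $g,h>1$, choose $n\geq1$ with $g^n\in G_0$; then $hg^n>g^n\ge g$. By Lemma 7.1, $G_0$ normalizes every convex subgroup.

The images of the convex subgroups in $G/G_0$ form a finite chain $Q_0<\dots<Q_r$. Let $\mathcal C_i$ be the family of convex subgroups with image $Q_i$, and put
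$$B_i=\bigcap\mathcal C_i,\qquad C_i=\bigcup\mathcal C_i.$$
This gives a finite chain of convex subgroups
$$1=B_0\le C_0\le B_1\le C_1\le\dots\le B_r\le C_r=G.$$
No convex subgroup lies strictly between $C_{i-1}$ and $B_i$. By (R3), $C_{i-1}\lhd B_i$ with abelian quotient.

For $J\in\mathcal C_i$, we have $C_i=(C_i\cap G_0)J$. Conjugation by $G_0$ preserves both $J$ and $P\setminus J$. So does conjugation by $J$, since $J$ is convex. Hence $C_i$ preserves both sets.

Taking intersections and unions over $J$ shows that $C_i$ preserves $B_i$ and $P\setminus B_i$. Thus $B_i\lhd C_i$, and $C_i/B_i$ is bi-orderable. It is also smooth, so it is solvable by Proposition 7.3.

The displayed chain is therefore a finite subnormal series with solvable factors. Hence $G$ is solvable. ∎
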